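# Kinematic formulas for tensor valuations of every rank and symmetry type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernig and Hug computed intersectional kinematic formulas for symmetric tensor valuations in bi-ranks (2,2), (3,2) and (3,3). We prove an explicit local kinematic formula for all ranks and all symmetry types. We also give a two-term formula for the Alesker product and the convolution of arbitrary O(n)-finite valuations, and we evaluate the Bernig–Hug kinematic operators in closed form in every bi-rank.

## 1. Introduction

Let $n\ge2$, $\kappa_a=\pi^{a/2}/\Gamma(\frac a2+1)$, $\omega_a=a\kappa_a$ and $\mathbf i=\sqrt{-1}$. Let $dR$ be the Haar probability measure on $O(n)$. We study the integrals

$$I_\rho(\Phi)=\int_{O(n)}\int_{\mathbb R^n}\rho(R)\,\Phi\big(K\cap(RL+x),\ \beta\cap(R\beta'+x)\big)\,dx\,dR .$$

Here $K,L$ are convex bodies, $\beta,\beta'$ are Borel sets, $\Phi$ is a translation invariant curvature measure, and $\rho$ is a polynomial on $O(n)$.

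The kinematic operator of bi-rank $(r_1,r_2)$ in [BH] lets the rotation act on $r_2$ of the tensor slots. Its components are integrals $I_\rho(\Phi)$ with $\beta=\beta'=\mathbb R^n$ and with $\rho$ a matrix coefficient of $\mathrm{Sym}^{r_2}\mathbb R^n$. Allowing all $\rho$ covers all symmetry types.

**Known results.**

- Bernig and Hug [BH] computed the Alesker–Fourier transform of spherical valuations and the symmetrized products and convolutions of the Minkowski tensors $\Phi_{i,s}$. They gave the additive kinematic formula for $\Phi_{i,s}$, but not for its multiples by the metric tensor. They evaluated the intersectional formula in bi-ranks (2,2), (3,2), (3,3), and described a procedure for any fixed higher rank.
- Hug and Weis [HW1, HW2] obtained local and global formulas for symmetric tensors of all ranks with $\rho$ constant on $SO(n)$, that is, in bi-rank $(r,0)$. Goodey, Hug and Weil [GHW] treated area measures.
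- Kotrbatý and Wannerer [KW] computed the Fourier transform, the Poincaré pairing and the Lefschetz operator on all $SO(n)$-types of valuations. This gives the products in which the degrees are complementary or one factor is an intrinsic volume.

**New results.**

- Theorem A evaluates $I_\rho(\Phi)$ for every polynomial $\rho$ and every $O(n)$-finite smooth curvature measure $\Phi$.
- Theorem B gives the product and the convolution of any two $O(n)$-finite valuations.
- Theorem C gives both Bernig–Hug operators in every bi-rank, with coefficients that involve no summation.

The discontinuous polytopal measures also treated in [HW1] are not considered here.

The use of double forms follows [KW]. Applying the classical Fourier transform to currents of normal cones is inspired by Faifman and Wannerer [FW]. For the decomposition of curvature measures under $SO(n)$, see [BS, Sa].

## 2. Statements

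### Double forms

Let $\Lambda$ be the real exterior algebra on $\theta_1,\dots,\theta_n,\eta_1,\dots,\eta_n$, with its standard inner product $(\cdot,\cdot)$. Put $\mathcal P=\mathbb R[y_1,\dots,y_n]\otimes\Lambda$. The group $O(n)$ acts on all three sets of variables. We complexify when necessary.

Let $\mathcal P_{m,j}$ consist of the forms of degree $m$ in $y$ and bidegree $(j,j)$ in $(\theta,\eta)$. Their *weight* is $w=m+j$. Put $\theta_v=v\cdot\theta$, $\eta_v=v\cdot\eta$, and

$$g=\sum\theta_a\eta_a,\quad \alpha=\theta_y,\quad\alpha'=\eta_y,\quad\nu=\alpha\alpha',\quad c=\sum\partial_{\eta_a}\partial_{\theta_a},\quad \Delta=\sum\partial_{y_a}^2,$$

$$d=\theta\cdot\partial_y,\quad d'=\eta\cdot\partial_y,\quad \iota=y\cdot\partial_\theta,\quad\iota'=y\cdot\partial_\eta,\quad b=\theta\cdot\partial_\eta,\quad b'=\eta\cdot\partial_\theta.$$

Set $\square=dd'$ and $\square^*=\iota'\iota$. We call a form

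- *Bianchi* if $b$ and $b'$ annihilate it;
- *vertical* if $\iota$ and $\iota'$ annihilate it;
- *harmonic* if $\Delta$, $c$, $\partial_y\cdot\partial_\theta$ and $\partial_y\cdot\partial_\eta$ annihilate it.

Let $\mathcal V_{m,j}$ and $\mathcal H_{m,j}$ be the spaces of vertical, respectively harmonic, Bianchi forms in $\mathcal P_{m,j}$. Thus $\mathcal H_m:=\mathcal H_{m,0}$ is the space of spherical harmonics of degree $m$.

For a subspace $E$ with orthonormal basis $(v_a)$, put $\Pi_E=\prod\theta_{v_a}\eta_{v_a}$ and $c_E=\sum\partial_{\eta_{v_a}}\partial_{\theta_{v_a}}$. Let $\operatorname{tr}_EX$ be the part of $e^{c_E}X$ of bidegree $(0,0)$, and write $\operatorname{tr}=\operatorname{tr}_{\mathbb R^n}$.

### Curvature measures

For a convex cone $C$ with span $E$, let $\langle C,X\rangle=\int_C\operatorname{tr}_EX\,d\gamma_E$, where $\gamma_E$ is the standard Gaussian measure on $E$. For a polytope $P$ with normal cones $N(P,F)$, define

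$$\Phi_r[X](P,\beta)=\sum_{\dim F=r}\operatorname{vol}_r(F\cap\beta)\,\langle N(P,F),X\rangle .$$

Omitting $\beta$ means $\beta=\mathbb R^n$. Also put

$${:}X{:}=e^{-\Delta/2-c}X,\qquad \widehat\Phi_r[X]=\Phi_r[{:}X{:}].$$

The map $X\mapsto{:}X{:}$ is invertible and fixes harmonic forms.

For $r<n$, the measure $\Phi_r[X]$ is given by a smooth form on the normal cycle. To obtain that form, take the part of $e^gX$ of bidegree $(n-r,n-r)$, replace $\theta_I\eta_J$ by $\pm dy_I\wedge *dx_J$, and integrate radially against the Gaussian. Hence $\Phi_r[X]$ extends weakly continuously to all convex bodies, with locally bounded mass (see [SW, §2]). Evaluating the same form on a body with smooth support function $h_K$ gives

$$\Phi_r[X](K)=\frac{(2\pi)^{-(n-r)/2}}{r!}\int_{\mathbb R^n}\operatorname{tr}\big(X(\square h_K)^r\big)e^{-|y|^2/2}dy. \tag{1}$$

Every $O(n)$-finite smooth translation invariant curvature measure is a sum of measures $\Phi_r[X]$; see the end of §3.

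### The local formula

By Lemma 1 below, $\mathcal H_{m,j}$ is the orthogonal sum of three subspaces. We attach a number $\sigma$ to each.

| Type | Subspace | $\sigma$ |
|---|---|---|
| I | vertical forms | $1$ |
| II | $\ker\square\cap\ker\square^*$ if $w\ge2$, and $0$ otherwise | $\dfrac{n+m-j+1}{n+2m}$ |
| III | $\square\mathcal H_{m+2,j-1}$ | $\dfrac{(n-2j)(n+m-j+1)(n+m-j+2)}{(n-2j+1)(n+2m)(n+2m+2)}$ |

Choose an $L^2(S^{n-1})$-orthonormal basis of each subspace, using unnormalized spherical measure. Let $\mathcal U_{m,j}$ be the union of the three bases. For $U\in\mathcal H_{m,j}$ with $2j\le n$, put

$$U^\circ=U+\frac{g\,\square^*U}{n-2j+1},\qquad U^\rho=\int\rho(R)\,RU\,dR,\qquad\bar\rho=\int\rho(R)\,dR,$$

$$\Theta_l[U](P,\beta)=\sum_{\dim F=l}\operatorname{vol}_l(F\cap\beta)\int_{N(P,F)\cap S^{n-1}}\operatorname{tr}_{F^\perp}(\nu U^\circ).$$

Polar coordinates show that $\Theta_l[U]$ is one of the measures $\Phi_l[\,\cdot\,]$.

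Fix $0\le i<k\le n$, and put $q=k-i$ and $l=n-q$. Let $X\in\mathcal P_{m_1,j_1}$ with $j_1\le i$, and let $V\in\mathcal H_{m,j}$ with $j<q$. Set $a_1=\frac{i+m_1}2$ and $a_2=\frac{q+m-2}2$. With $B$ the Beta function, define

$$\begin{aligned}X\diamond V=\frac{(-1)^{m+j}\kappa_{l+m}}{2(2\pi)^{m/2}}\binom{k-j_1-j-1}{i-j_1}\Big\{&B(a_1+1,a_2+1)\big[(k-j_1-j)XV+dX\,d'V-d'X\,dV\big]\\&-B(a_1+2,a_2)\,X\,\square V-B(a_1,a_2+2)\,V\,\square X\Big\}.\end{aligned}$$

A term with $\square V=0$ or $\square X=0$ is omitted. All remaining Beta arguments are positive.

**Theorem A.** *Let $0\le i<n$, let $X\in\mathcal P_{m_1,j_1}$ with $j_1\le i$, and let $\rho$ be a polynomial on $O(n)$. Then*

$$\begin{aligned}I_\rho(\widehat\Phi_i[X])={}&\bar\rho\,\widehat\Phi_i[X](K,\beta)\operatorname{vol}_n(L\cap\beta')\\&+\sum_{k=i+1}^n\ \sum_{m,j}\ \sum_{U\in\mathcal U_{m,j}}\frac{\widehat\Phi_k\big[X\diamond U^\rho+\frac{q-j}{n-2j+1}X\diamond\square^*U^\rho\big](K,\beta)\ \Theta_l[U](L,\beta')}{\binom{n-1-2j}{l-j}\,\sigma_U}.\end{aligned}$$

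*Here $q=k-i$, $l=n-q$, $m\ge0$ and $0\le j\le\min(q-1,l)$. Only finitely many terms are nonzero.*

The condition $j_1\le i$ loses nothing, because otherwise $\widehat\Phi_i[X]=0$ by (5) below. Multiplying $\rho$ by $1+\det$ gives the formula for $SO(n)$. Since Theorem A is an identity of measures, one may integrate powers of the position vector against it. It therefore also covers the Minkowski tensors that are not translation invariant.

### The multiplication law

We write $\cdot$, $*$ and $\mathbb F$ for the product [A1], convolution [BF] and Fourier transform [A2] of smooth translation invariant valuations, with $\mathbb F$ normalized as in [BH, KW]. For $S\in\mathcal V_{m,j}$ and $q>j$, put $N_q(S)=(q-j-1)!\,\omega_{q+m}$.

**Theorem B.** *For $a=1,2$, let $S_a\in\mathcal V_{m_a,j_a}$ have weight $w_a\neq1$, and let $q_a>j_a$. Write $q,m,j,w$ for the sums of the corresponding indices, and assume $q\le n$. Then*

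$$\Phi_{n-q_1}[S_1]*\Phi_{n-q_2}[S_2]=\Phi_{n-q}[Z],\qquad \widehat\Phi_{q_1}[S_1]\cdot\widehat\Phi_{q_2}[S_2]=\widehat\Phi_q[Z],$$

*where*

$$Z=\frac{(q-j-2)!\,\omega_{q+m}}{(w-1)N_{q_1}(S_1)N_{q_2}(S_2)}\Big[(q+m-2)\,\square S_1\,\square S_2-(q-j-1)(w_1-1)(w_2-1)\,S_1S_2\Big].$$

*In each formula, the admissible factors span all $O(n)$-finite continuous translation invariant valuations of degrees $1,\dots,n-1$.*

For $S_a=\langle v,y\rangle^{s_a}$ the first term of $Z$ vanishes, and we recover the convolution formula in [BH, Theorem 2].

### Symmetric tensors in every bi-rank

For $f\in\mathcal H_s$ and $1\le q\le n$, put

$$\mathsf a_q[f]=(2\pi)^{-s/2}N_q(f)\,\Phi_{n-q}[f],\qquad \mathsf k_q[f]=(2\pi)^{-s/2}N_q(f)\,\Phi_q[f].$$

Put $\mathsf a_0[1]=\operatorname{vol}_n$ and $\mathsf k_0[1]=\chi$, and let $\mathsf a_0,\mathsf k_0$ vanish on $\mathcal H_s$ for $s>0$. Let $\pi_s$ be the orthogonal projection of $L^2(S^{n-1})$ onto $\mathcal H_s$.

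**Theorem C.** *Let $n\ge3$, $f_1\in\mathcal H_{s_1}$ and $f_2\in\mathcal H_{s_2}$. Let $s=s_1+s_2-2a$ with $0\le a\le\min(s_1,s_2)$ and $s,s_1,s_2\ne1$. Assume $1\le i\le n-1$ or $i=s=0$. Then*

$$\int\mathsf a_i[\pi_s(f_1\,Rf_2)](K+RL)\,dR=C\sum_{k+l=n+i}\mathsf a_k[f_1](K)\,\mathsf a_l[f_2](L),$$

$$\iint\mathsf k_i[\pi_s(f_1\,Rf_2)](K\cap(RL+x))\,dx\,dR=(-1)^aC\sum_{k+l=n+i}\mathsf k_k[f_1](K)\,\mathsf k_l[f_2](L),$$

*where $k,l\le n$. The constant is independent of $i,k,l$. With $x_t=(t-1)(t+n-1)$ and $\lambda=\frac{n-2}2$, it is*

$$C=\frac{H\,\ell}{4(n-2)\,(n-2)!\,\omega_n\,x_{s_1}x_{s_2}},$$

$$H=2(x_sx_{s_1}+x_sx_{s_2}+x_{s_1}x_{s_2})-x_s^2-x_{s_1}^2-x_{s_2}^2+2(x_s+x_{s_1}+x_{s_2})+n^2-1,$$

$$\ell=\frac{s+\lambda}{s+a+\lambda}\cdot\frac{s_1!\,s_2!}{(2\lambda)_{s_1}(2\lambda)_{s_2}}\cdot\frac{(\lambda)_a(\lambda)_{s_1-a}(\lambda)_{s_2-a}(2\lambda)_{s+a}}{a!\,(s_1-a)!\,(s_2-a)!\,(\lambda)_{s+a}},$$

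*where $(\cdot)_a$ is the rising factorial. For all other triples $(s,s_1,s_2)$ the integrals vanish.*

To translate this into the notation of [BH], identify symmetric tensors with polynomials. Let $Q$ be the metric tensor and $\Psi_{i,s}$ the trace-free part of $\Phi_{i,s}$. The nonzero $Q^p\Psi_{i,s}$ form a basis of the tensor valuations studied there. Applying $\Delta^p$ to a homogeneous polynomial $F$ of degree $s+2p$ gives

$$\langle Q^p\Psi_{i,s},F\rangle=\frac{4^p\,p!\,(\frac n2+s)_p}{(s+2p)!\,(2\pi)^{s/2}}\ \Phi_i[\pi_sF].$$

Pairing either kinematic operator with $|y|^{2p_1}f_1\otimes|y|^{2p_2}f_2$ amounts to taking $F=|y|^{2p_1+2p_2}f_1\,Rf_2$ under the integral. So Theorem C gives every coefficient of both operators, apart from the two trivial formulas for $\chi(K+RL)$ and $\operatorname{vol}_n(K\cap(RL+x))$.

## 3. Algebraic preliminaries

Let $N_y,N_\theta,N_\eta$ be the degree operators. The operators $d,d',\iota,\iota'$ are odd derivations. Their nonzero anticommutators are

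$$\{d,\iota\}=N_y+N_\theta,\quad\{d',\iota'\}=N_y+N_\eta,\quad\{d,\iota'\}=b,\quad\{d',\iota\}=b'. \tag{2}$$

The operators $b,b'$ generate a copy of $\mathfrak{sl}_2$, which commutes with $\square$, $\square^*$ and $\mathsf A:=d\iota+d'\iota'$. By skew Howe duality, the Bianchi elements of $\Lambda$ of a given bidegree $(j,j)$ form an irreducible $GL(n)$-module. They are therefore spanned by the $\Pi_E$.

Let $X$ have bidegree $(j,j)$, and let $Z$ be arbitrary. In coordinates adapted to $E$ one reads off

$$\operatorname{tr}_EX=(\Pi_E,e^gX)=\operatorname{tr}(\Pi_{E^\perp}X),\qquad \operatorname{tr}_E(gX)=(\dim E-j)\operatorname{tr}_EX, \tag{3}$$

$$\operatorname{tr}_E(\theta_vZ)=\operatorname{tr}_E(\partial_{\eta_v}Z),\qquad\operatorname{tr}_E(\eta_vZ)=-\operatorname{tr}_E(\partial_{\theta_v}Z)\qquad(v\in E). \tag{4}$$

The left sides in (4) vanish for $v\perp E$. From $c=c_E+c_{E^\perp}$ we get, for Bianchi $W$,

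$$\operatorname{tr}_E(e^{-c}X)=(-1)^j\operatorname{tr}_{E^\perp}X,\qquad (W,e^ge^{-c}X)=(-1)^j\operatorname{tr}(WX). \tag{5}$$

Give $\mathcal P$ the Fischer inner product, in which $\|1\|=1$ and each variable is adjoint to its derivative. The harmonic forms are the orthogonal complement of the ideal $(|y|^2,g,\alpha,\alpha')$. Hence every form can be written

$$X=U+|y|^2X_1+gX_2+\alpha Z+\alpha'Z'\qquad\text{with $U$ harmonic}. \tag{6}$$

The six operators $d,d',\iota,\iota',b,b'$ preserve this ideal, and this set of operators is closed under adjoints. So they preserve harmonicity. If $X$ is Bianchi, projecting (6) onto $\mathfrak{sl}_2$-invariants lets us take $U,X_1,X_2$ Bianchi.

For forms whose coefficients are harmonic of degree $m$, the Fischer product equals the Gaussian $L^2$ product. It is $n(n+2)\cdots(n+2m-2)/\omega_n$ times the $L^2(S^{n-1})$ product.

**Lemma 1.** *On Bianchi forms of weight $w$,*

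$$\square^*\square-\square\square^*=w(w-1-\mathsf A). \tag{7}$$

*The space $\mathcal H_{m,j}$ is the orthogonal sum of its three types. On types I, II, III the operator $\mathsf A$ equals $0$, $w-1$, $2w$, and $\square\square^*$ equals $0$, $0$, $w(w+1)$, respectively.*

*Proof.* For Bianchi $U$, the relations (2), together with $[b,d']=d$ and $[b,\iota]=-\iota'$, give

$$\iota\square U=(w-1)d'U+\square\iota U,\qquad \iota'd'U=wU-d'\iota'U,$$

$$\iota'\square\iota U=(d\iota-d'\iota')U-(w+1)d\iota U+\square\square^*U.$$

These imply (7). Since $\square^2=0$ and $\square^*$ is adjoint to $\square$, there is an orthogonal decomposition

$$\mathcal H_{m,j}=\operatorname{im}\square^*\oplus(\ker\square\cap\ker\square^*)\oplus\operatorname{im}\square.$$

The kernel of $\mathsf A=\iota^*\iota+\iota'^*\iota'$ consists of the vertical forms, and it contains the first summand. On the second summand, (7) gives $\mathsf A=w-1$ if $w\ge1$. This summand is therefore vertical when $w\le1$. The third summand is annihilated by $d$ and $d'$, so $\mathsf A=2w$ there, and (7) gives $\square\square^*=w(w+1)$. ∎

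For $1\le q\le n$, let $\mathcal B_q$ be the space of $L^2$ maps $W:S^{n-1}\to\Lambda$ such that

$$W(y)\in\operatorname{span}\{\Pi_E:\ y\in E,\ \dim E=q\}.$$

**Lemma 2.** *Let $l=n-q$. The fields*

$$B_U=\nu\,\frac{g^{q-1-j}}{(q-1-j)!}\,U^\circ,\qquad U\in\mathcal U_{m,j},\quad j\le\min(q-1,l),$$

*form an orthogonal basis of $\mathcal B_q$, and $\|B_U\|^2=\binom{n-1-2j}{l-j}\sigma_U$.*

*Proof.* Fix a unit vector $y$, and write $Z_\perp$ for the restriction of $Z(y)$ to $y^\perp$. Then $\nu Z=\nu Z_\perp$, and multiplication by $\nu$ is isometric on forms over $y^\perp$.

We use the Lefschetz decomposition, which follows from $[c,g]=N-N_\theta-N_\eta$ in dimension $N$. Call a form *primitive* if $c$ annihilates it. Primitive forms of bidegree $(j,j)$ vanish for $2j>N$. Otherwise, multiplication by $g^e/e!$ scales their inner products by $\binom{N-2j}e$. The images for different $j$ are orthogonal.

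Since $c_{y^\perp}=c-\square^*$ at $y$, the form $U^\circ_\perp$ is the primitive part of $U_\perp$ in dimension $n-1$. Thus $B_U=0$ for $j>l$, and fields with different $j$ are orthogonal. For $U,U'$ with the same $j$,

$$(U^\circ_\perp,U'^\circ_\perp)=(U,U')-(\iota U,\iota U')-(\iota'U,\iota'U')+\tfrac{n-2j}{n-2j+1}(\square^*U,\square^*U').$$

All forms on the right have harmonic coefficients. The integral over the sphere therefore vanishes unless $m=m'$. In that case it is the $L^2$ product of $U'$ with

$$\Big(1-\frac{\mathsf A}{n+2m}+\frac{n-2j}{n-2j+1}\cdot\frac{\square\square^*}{(n+2m)(n+2m+2)}\Big)U.$$

By Lemma 1 this form equals $\sigma_UU$.

Finally, the fields $\nu X$, with $X\in\mathcal P$ Bianchi of bidegree $(q-1,q-1)$, are dense in $\mathcal B_q$. By iterating (6), each is a sum of fields $\nu g^eU$ with $U$ harmonic and Bianchi. These lie in the span of the $B_U$, because $(\square^*U)^\circ=\square^*U$. ∎

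Since $\mathcal H_{m,j}\subset\mathcal H_m\otimes\Lambda$, each irreducible representation of $O(n)$ occurs in only finitely many $\mathcal H_{m,j}$. Thus $U^\rho=0$ for all but finitely many $U$.

A smooth translation invariant curvature measure of degree $l<n$ is given on polytopes by

$$\sum_F\operatorname{vol}_l(F\cap\beta)\int_{N(P,F)\cap S^{n-1}}(\Pi_{F^\perp},W)$$

for a unique smooth $W\in\mathcal B_{n-l}$. If the measure is $O(n)$-finite, Lemma 2 shows that it is a finite combination of the $\Theta_l[U]$.

## 4. Proof of Theorem A

**Step 1: reduction to cones.** It suffices to treat full-dimensional polytopes. The general case follows by testing against continuous functions and using weak continuity and dominated convergence, as in [S, §4.4].

For almost all $(R,x)$, the $i$-faces of $K\cap(RL+x)$ are the nonempty intersections $F\cap(RG+x)$ of faces with $\dim F=k$, $\dim G=l$ and $k+l=n+i$. The normal cone of such a face is $C+RD$, where $C=N(K,F)$ and $D=N(L,G)$. Integration over $x$ gives

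$$\sum_{F,G}\operatorname{vol}_k(F\cap\beta)\operatorname{vol}_l(G\cap\beta')\ [C,RD]\,\langle C+RD,{:}X{:}\rangle .$$

Here $[C,RD]$ is the volume of the parallelepiped spanned by orthonormal bases of the two spans. The terms with $l=n$ give the first line of Theorem A.

Now fix $C,D$ with $q=\dim D\ge1$, and put $E=\operatorname{span}C$. Let $T_D$ be the $\Lambda$-valued measure $\Pi_{\operatorname{span}D}\operatorname{vol}_q|_D$. For a $\Lambda$-valued measure $T$, put

$$J(T)=(2\pi)^{-(n-i)/2}\int_C\int_{\mathbb R^n}\big(\Pi_E\,T(dz),\ e^g\,{:}X{:}(y+z)\big)\,e^{-|y+z|^2/2}\,dy.$$

We have $\Pi_E\Pi_{\operatorname{span}RD}=[C,RD]^2\,\Pi_{\operatorname{span}(C+RD)}$, and the addition map has Jacobian $[C,RD]$. Hence

$$J(T_{RD})=[C,RD]\,\langle C+RD,{:}X{:}\rangle.$$

The same substitution bounds the integral of the absolute value uniformly in $R$. By Fubini's theorem, we must compute $J\big(\int\rho(R)T_{RD}\,dR\big)$.

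**Step 2: averaging the cone.** In polar coordinates $T_D=r^{q-1}dr\otimes t_D$, where $t_D$ is a measure on the sphere. By (3),

$$\int(t_D,B_U)=\int_{D\cap S^{n-1}}\operatorname{tr}_{\operatorname{span}D}(\nu U^\circ)=:\Theta(D,U).$$

The average $\int\rho(R)\,t_{RD}\,dR$ has a smooth density in $\mathcal B_q$. The $B_U$ with fixed $m$, $j$ and type span an $O(n)$-invariant space. Lemma 2 therefore shows that this density is $\sum_U\Theta(D,U)B_{U^\rho}/\|B_U\|^2$.

For $V\in\mathcal H_{m,j}$ and $e=q-1-j\geq 0$, put

$$T_V=|z|^{-l-m-2}\,\nu(z)\,\frac{g^e}{e!}\,V(z)\,dz.$$

Then

$$\int\rho(R)T_{RD}\,dR=\sum_U\frac{\Theta(D,U)}{\|B_U\|^2}\Big(T_{U^\rho}+\frac{q-j}{n-2j+1}T_{\square^*U^\rho}\Big).$$

It remains to prove

$$J(T_V)=\langle C,{:}X\diamond V{:}\rangle. \tag{8}$$

**Step 3: reduction to Gaussians.** The integral $J(T_V)$ converges absolutely. Indeed, let $z'$ be the component of $z$ in $E^\perp$. Then $|\Pi_E\nu(z)|=|z'|^2$, so after integration over $C$ the integrand is

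$$O\big(|z'|^2|z|^{-l-2}e^{-|z'|^2/4}\big).$$

Integration along $E$ leaves $O(|z'|^{-i}e^{-|z'|^2/4})$. This is integrable because $i<k=\dim E^\perp$.

Put $p=(l+m+2)/2$ and $W_u=\nu\frac{g^e}{e!}Ve^{-|z|^2/(2u)}$. The Gamma integral and Fubini's theorem give

$$J(T_V)=\frac1{2^p\Gamma(p)}\int_0^\infty J(W_u\,dz)\,u^{-p-1}du. \tag{9}$$

**Step 4: Fourier transformation.** For a $\Lambda$-valued Schwartz function $Z$, define

$$\mathcal L_C(Z)=(2\pi)^{k/2-n}\int_C\int_{\mathbb R^n}e^{\mathbf i\xi\cdot y}\operatorname{tr}_{E^\perp}Z(\xi)\,d\xi\,dy.$$

Integration by parts turns $d$ and $d'$ into multiples of $\theta_y$ and $\eta_y$. Since $y\in E$, we obtain

$$\mathcal L_C(dZ)=\mathcal L_C(d'Z)=0. \tag{10}$$

For a homogeneous polynomial $f$ of degree $h$, the Hermite formula states that

$$\int e^{\mathbf i\xi\cdot y}f(\xi)\,d\gamma(\xi)=\mathbf i^h(e^{-\Delta/2}f)(y)\,e^{-|y|^2/2}.$$

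Together with (5) and scaling, it gives

$$\mathcal L_C(Ze^{-v|\xi|^2/2})=\mathbf i^{h+2j'}v^{-(k+h)/2}\langle C,{:}Z{:}\rangle\qquad(Z\in\mathcal P_{h,j'},\ v>0). \tag{11}$$

Write $\widehat W(\xi)=\int e^{\mathbf i\xi\cdot z}W(z)\,dz$. The Hermite formula and (5) also give

$$J(W_u\,dz)=(2\pi)^{-q/2}\,\mathbf i^{-m_1-2j_1}\,\mathcal L_C\big(X\widehat W_u\,e^{-|\xi|^2/2}\big).$$

Since $V$ has harmonic coefficients and multiplication by $\nu$ transforms into $-\square$,

$$\widehat W_u=-(2\pi u)^{n/2}(\mathbf iu)^m\frac{g^e}{e!}\Big[\square V-u(\alpha\,d'V-\alpha'dV+gV)+u^2\nu V\Big]e^{-u|\xi|^2/2}.$$

**Step 5: integration by parts.** Put $v=1+u$, $t=u/v$ and $M=dX\,d'V-d'X\,dV$. Write $\equiv$ for equality after applying $Z\mapsto\mathcal L_C(g^eZe^{-v|\xi|^2/2})$. By (10), $\alpha Z\equiv dZ/v$ and $\alpha'Z\equiv d'Z/v$. Therefore

$$X(\alpha\,d'V-\alpha'dV)\equiv\frac{M+2X\square V}v,\qquad\nu XV\equiv\frac{gXV}v+\frac{X\square V+M+V\square X}{v^2}.$$

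So $X$ times the bracket in Step 4 is equivalent to

$$(1-t)^2X\square V-t(1-t)M+t^2V\square X-t\,gXV.$$

This form has bidegree $(j_1+j+1,j_1+j+1)$. By (3), the factor $g^e/e!$ contributes $\binom{k-j_1-j-1}{e}=\binom{k-j_1-j-1}{i-j_1}$, and the remaining $g$ contributes $k-j_1-j$. In (11), the term $XV$ acquires an extra factor $v^{-1}=1-t$ relative to the others. Thus

$$J(W_u\,dz)=(-1)^{m+j}(2\pi)^{l/2}\binom{k-j_1-j-1}{i-j_1}u^{n/2+m}v^{-a_1-a_2}\langle C,{:}Y_t{:}\rangle,$$

where

$$Y_t=t(1-t)\big[(k-j_1-j)XV+M\big]-(1-t)^2X\square V-t^2V\square X.$$

Insert this into (9). We have $n/2+m-p=a_2$ and

$$u^{a_2-1}v^{-a_1-a_2}du=t^{a_2-1}(1-t)^{a_1-1}dt,\qquad\frac{(2\pi)^{l/2}}{2^p\Gamma(p)}=\frac{\kappa_{l+m}}{2(2\pi)^{m/2}}.$$

The three Beta integrals give (8). ∎

## 5. Proof of Theorem B

We use the following published results.

**(F1)** [A1, A2, BF] If $L$ is smooth and positively curved and $\phi$ is a smooth valuation, then

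$$\phi*\operatorname{vol}_n(\cdot+L)=\phi(\cdot+L),\qquad\phi\cdot\operatorname{vol}_n(\cdot-L)=\int\phi(\cdot\cap(L+x))\,dx.$$

The transform $\mathbb F$ commutes with $O(n)$ and interchanges product and convolution. It also interchanges $\chi$ and $\operatorname{vol}_n$.

**(F2)** [ABS] For $0<r<n$, the $SO(n)$-types of continuous translation invariant valuations of degree $r$ are the trivial type and the types $(m,2^j)$ with $m\ge2$ and $j<\min(r,n-r)$. Here $2^j$ means $j$ entries equal to $2$. When $2j+2=n$, the mirror types also occur. Each type occurs once.

**(F3)** [KW, §1.1] For $m\geq2$ there are highest weight vectors $\phi_r$ of type $(m,2^j)$ and degree $r$, $j<r<n-j$, such that $\mathbb F\phi_r=(-1)^j\mathbf i^m\phi_{n-r}$. For $r>j+1$ they satisfy

$$\frac d{dt}\Big|_{0}\phi_r(\cdot+tB^n)=(n-r-j)\frac{\kappa_{n+m-r-1}}{\kappa_{n+m-r-2}}\,\phi_{r-1}.$$

### Linear relations

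Let $\mathcal N=N_y+N_\theta+N_\eta$, $\delta=d-\iota'$ and $\delta'=d'+\iota$.

**Lemma 3.** *Consider either the map $X\mapsto\Phi_{n-q}[X]$ with $1\le q\le n$, or the map $X\mapsto\widehat\Phi_q[\mathbf i^{\mathcal N}X]$ with $1\le q<n$. Both take values in valuations. Modulo the kernel, for $X\in\mathcal P_{m,j}$ and $Z\in\mathcal P$,*

$$|y|^2X\equiv(q+m)X,\quad gX\equiv(q-j)X,\quad\alpha Z\equiv dZ\equiv\iota'Z,\quad\alpha'Z\equiv d'Z\equiv-\iota Z. \tag{12}$$

*These relations reduce every $X\in\mathcal P_{m,j}$ to a sum of harmonic forms of type I.*

*Proof.* For the first map, the relations not involving $d,d'$ hold on each cone, by polar coordinates, (3) and (4).

For $\alpha Z\equiv dZ$ we adapt an argument of McMullen [M]. On $N(P,F)$, the function $e^{-|y|^2/2}\operatorname{tr}_{F^\perp}((d-\alpha)Z)$ is the divergence of the field whose $v$-component is $e^{-|y|^2/2}\operatorname{tr}_{F^\perp}(\theta_vZ)$. The facets of $N(P,F)$ are the cones $N(P,G)$, where $F$ is a facet of $G$. The inner normal of such a facet is the outer normal $u=u_{G,F}$ of $G$ at $F$. By (4),

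$$\operatorname{tr}_{F^\perp}(\theta_uZ)=\operatorname{tr}_{G^\perp}(\partial_{\eta_u}Z),$$

and the right side is linear in $u$. The boundary terms therefore cancel by Minkowski's relation $\sum_{F\subset G}\operatorname{vol}(F)u_{G,F}=0$. The proof for $d'$ is the same.

By (11), the second map is given on polytopes by $\sum_F\operatorname{vol}_q(F)\mathcal L_{N(P,F)}(Xe^{-|\xi|^2/2})$. The first relation follows by differentiating (11) in $v$, and the second follows from (3). Equation (10) gives $\alpha Z\equiv dZ$ and $\alpha'Z\equiv d'Z$. Finally, $\delta$ and $\delta'$ commute with $\mathcal N$ and with $\Delta/2+c$, and $\Phi_q$ annihilates their images by the first part. This gives the remaining relations.

By (6), (12) and induction on the total degree, every $X$ reduces to harmonic forms. Since $\delta^2=-b$ and $\delta'^2=b'$, only their Bianchi parts matter. For any $U$,

$$0\equiv\delta\iota U+\delta'\iota'U=\mathsf AU-2\square^*U.$$

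By Lemma 1, this reduces types II and III to type I. ∎

For $S\in\mathcal V_{m,j}$, the identity $\delta d'S=\square S-wS$ gives

$$\square S\equiv wS. \tag{13}$$

### Convolution

For $Z\in\mathcal P$ of bidegree $(q-1,q-1)$ and smooth $K$, put

$$[Z](K)=\frac1{(n-q)!}\int_{S^{n-1}}\operatorname{tr}\big(\nu Z(\square h_K)^{n-q}\big).$$

This depends only on $Z_\perp$ along the sphere. By (12), $\nu Z\equiv|y|^2Z-\square^*Z$. Hence (1), (3) and polar coordinates give, for $Z\in\mathcal P_{m,j}$ and $q=e+j+1$,

$$[g^eZ]=e!\,(2\pi)^{-m/2-1}\omega_{q+m+2}\,\Phi_{n-q}\big[(q+m)Z-\square^*Z\big]. \tag{14}$$

In particular,

$$[g^eS]=(2\pi)^{-m/2}N_q(S)\,\Phi_{n-q}[S]\qquad(S\in\mathcal V_{m,j}). \tag{15}$$

For a function $f$ on the sphere, let $\tilde f$ be its 1-homogeneous extension, and put $A_f=\square\tilde f$. The valuation $[f]$ is the integral of $f$ against the surface area measure. By (F1), convolution with $[f]$ differentiates with respect to the support function in the direction $f$. Thus

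$$[f]*[Z]=[A_fZ],\qquad [1]*[Z]=[gZ]. \tag{16}$$

We next derive the version of the Bernig–Fu formula that we need. For $\zeta=\langle v,y\rangle$ we have $2(\theta_v\eta_v)_\perp=A_{\zeta^2}+\zeta^2A_1$ on the sphere. Bianchi forms are spanned by products of the $\theta_v\eta_v$ with polynomial coefficients. So each $S\in\mathcal V_{m,j}$ has a finite expansion

$$|y|^{1-w}S=\sum\tilde f_0A_{f_1}\cdots A_{f_j},$$

with polynomials $f_a$. Both sides are homogeneous of degree $1-j$. Applying $\square$ to the right side gives $\sum A_{f_0}\cdots A_{f_j}$. Applying it to the left side gives $\square S-(w-1)gS$ on the sphere, modulo $\alpha$ and $\alpha'$. By (16), $[S]=\sum[f_0]*\cdots*[f_j]$, and therefore

$$[S]*[Z]=\big[Z\,(\square S-(w-1)gS)\big]. \tag{17}$$

Now use the notation of Theorem B, and put $e_a=q_a-j_a-1$ and $e=e_1+e_2=q-j-2$. By (7), $\square^*(S_1\square S_2)=w_2(w_2-1)S_1S_2$. Equations (14)–(17) give

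$$[g^{e_1}S_1]*[g^{e_2}S_2]=\frac{e!\,\omega_{q+m}}{(2\pi)^{m/2}}\,\Phi_{n-q}\big[(w+e)S_1\square S_2-(w_2-1)(w_2+e+1)S_1S_2\big]. \tag{18}$$

From (2) we compute

$$\delta(d'S_1\,\square S_2)=(\square S_1-w_1S_1)\square S_2-(w_2-1)\,d'S_1\,dS_2,$$

$$\delta'(S_1\,dS_2)=d'S_1\,dS_2-S_1\square S_2+w_2S_1S_2.$$

Both expressions are $\equiv0$. Eliminating $d'S_1\,dS_2$ gives

$$(w-1)S_1\square S_2\equiv\square S_1\square S_2+w_2(w_2-1)S_1S_2.$$

Here $w\ne1$, because neither $w_a$ equals $1$. The argument of $\Phi_{n-q}$ in (18) is therefore equivalent to

$$\frac{(w+e)\,\square S_1\square S_2-(e+1)(w_1-1)(w_2-1)S_1S_2}{w-1}.$$

Since $w+e=q+m-2$, equation (15) now gives the convolution formula.

### A basis and its pairing

For harmonic Bianchi forms, (5) gives $\operatorname{tr}(UU')=(-1)^j(U,U')$. Take $S,S'$ of type I with complementary degrees in the convolution formula. The result vanishes unless both lie in the same $\mathcal H_{m,j}$.

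Suppose they do, and let $w=m+j$. Then $\square^*\square S=w(w-1)S$ and

$$(n+2m-2)w+(n-2j-1)(w-1)=(2w-1)(n+m-j-1).$$

It follows that

$$\Phi_{n-q}[S]*\Phi_q[S']=P_q(S)\int_{S^{n-1}}(S,S')\cdot\chi,\qquad P_q(S)=\frac{(-1)^{j+1}(2\pi)^m(n-2j-2)!\,(w-1)(n+m-j-1)}{N_q(S)N_{n-q}(S)}. \tag{19}$$

For $0<q<n$, let $\mathcal S_q$ be the set of our basis elements of type I with $w\ne1$ and $j<\min(q,n-q)$. By (19), the valuations $\Phi_q[S]$, $S\in\mathcal S_q$, are linearly independent.

Put $z_a=e_{2a-1}+\mathbf ie_{2a}$, where $(e_a)$ is the standard basis. For $m\ge2$, the form

$$\square^*\Big(\langle z_1,y\rangle^{m-2}\prod_{a=1}^{j+1}\theta_{z_a}\eta_{z_a}\Big)$$

is nonzero and of type I. It generates the type $(m,2^j)$ and, under $O(n)$, its mirror. By (F2), the $\Phi_q[S]$ with $S\in\mathcal S_q$ are therefore a basis of the $O(n)$-finite valuations of degree $q$. Since $\widehat\Phi_q[S]=\Phi_q[S]$ for these $S$, the spanning assertion follows.

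### The product

We claim that

$$\mathbb F\,\Phi_{n-q}[X]=\mathbf i^{m+2j}\,\widehat\Phi_q[X]\qquad(X\in\mathcal P_{m,j},\ 0\le q\le n). \tag{20}$$

For $q\in\{0,n\}$ this follows from $\Phi_n[X]=X(0)\operatorname{vol}_n$ and $\Phi_0[X]=(e^{\Delta/2+c}X)(0)\,\chi$, where all variables are set to zero. For $0<q<n$, Lemma 3 reduces the claim to $X=S$ of type I.

If $w=1$, then $S$ is a linear function and both sides vanish by (13).

Both sides also vanish if $j\ge\min(q,n-q)$. Indeed, $\Phi_r[S]=0$ for $j\ge n-r$, because $S$ is vertical. For $j\ge r$, equations (13) and (5) give $w\Phi_r[S]=\widehat\Phi_r[\square S]=0$.

For constant $S$, the claim is the known identity $\mathbb F V_{n-q}=V_q$ for intrinsic volumes.

In the remaining cases we may take $S$ to be a highest weight vector, by equivariance. Equations (15) and (16) give

$$\frac d{dt}\Big|_0\Phi_{n-q}[S](\cdot+tB^n)=(q-j)\frac{\omega_{q+m+1}}{\omega_{q+m}}\Phi_{n-q-1}[S].$$

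Since $\omega_{a+2}=2\pi\kappa_a$, this is the recursion in (F3). Thus $\Phi_r[S]$ is a multiple of $\phi_r$ by a constant independent of $r$, and (F3) gives (20).

Both $\square S_1\square S_2$ and $S_1S_2$ have total degree $m+2j$. Applying $\mathbb F$ to the convolution formula therefore gives the product formula, since the powers of $\mathbf i$ cancel. ∎

### Global kinematic formulas

**Corollary 4.** *For every polynomial $\rho$,*

$$\int\rho(R)\operatorname{vol}_n(\cdot+RL)\,dR=\bar\rho\,\big(\operatorname{vol}_n+\operatorname{vol}_n(L)\chi\big)+\sum_{q=1}^{n-1}\sum_{S\in\mathcal S_q}\frac{\Phi_q[S](L)}{P_q(S)}\,\Phi_{n-q}[S^\rho]. \tag{21}$$

*For a smooth valuation $\phi$, convolving (21) with $\phi$ gives $\int\rho(R)\,\phi(\cdot+RL)\,dR$. Replacing $L$ by $-L$ and multiplying by $\phi$ gives $\iint\rho(R)\,\phi(\cdot\cap(RL+x))\,dx\,dR$.*

*Proof.* By continuity we may assume that $L$ is smooth and positively curved. By (F1), the degree zero part of $\Phi_q[S]*\operatorname{vol}_n(\cdot+L)$ is $\Phi_q[S](L)\chi$. By (19), the coefficient of $\Phi_{n-q}[S]$ in the harmonic expansion of $\operatorname{vol}_n(\cdot+L)$ is thus $\Phi_q[S](L)/P_q(S)$. Averaging gives (21). The other assertions follow from (F1). ∎

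When $\phi$ is $O(n)$-finite, Theorem B evaluates all the resulting products and convolutions.

## 6. Proof of Theorem C

By (15) and (16), $\mathsf a_q[f]=[f]*[1]^{*(q-1)}$ for $q\ge1$, and $\mathsf a_0[1]$ is the unit for convolution. In the next two formulas, the index $0$ is allowed only for constant functions. For $f,h\in\mathcal H_t$, equation (19) becomes

$$\mathsf a_q[f]*\mathsf a_{n-q}[h]=-(n-2)!\,x_t\int fh\cdot\chi. \tag{22}$$

Let $h_0,h_1,h_2$ be spherical harmonics of degrees $s,s_1,s_2$, and let $q_0+q_1+q_2=n$. We claim that

$$\mathsf a_{q_0}[h_0]*\mathsf a_{q_1}[h_1]*\mathsf a_{q_2}[h_2]=\frac{(n-3)!}4\,H\int h_0h_1h_2\cdot\chi. \tag{23}$$

By (16), the left side is $[g^{n-3}h_0A_{h_1}A_{h_2}]$, which equals

$$(n-3)!\int h_0\big(\operatorname{tr}A_{h_1}\operatorname{tr}A_{h_2}-(A_{h_1},A_{h_2})\big)\cdot\chi.$$

On the sphere, $A_h=\nabla^2h+hg_\perp$. A harmonic of degree $t$ has Laplace eigenvalue $-(x_t+n-1)$, so $\operatorname{tr}A_h=-x_th$.

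Put $I=\int h_0h_1h_2$ and $u=\frac12(x_{s_1}+x_{s_2}-x_s+n-1)$. Green's formula gives $\int h_0\langle\nabla h_1,\nabla h_2\rangle=uI$. The polarized Bochner formula, with Ricci curvature $n-2$, then gives

$$\int h_0\langle\nabla^2h_1,\nabla^2h_2\rangle=u(u-n+2)I.$$

The integral in question is therefore

$$\big(x_{s_1}x_{s_2}+x_{s_1}+x_{s_2}+n-1-u(u-n+2)\big)I=\tfrac14HI.$$

This proves (23).

Let $Y_1,\dots,Y_D$ be an orthonormal basis of $\mathcal H_{s_2}$, and write $Rf_2=\sum_p\rho_p(R)Y_p$. Schur orthogonality and (21) give

$$\int\rho_p(R)\operatorname{vol}_n(\cdot+RL)\,dR=\frac{-1}{D\,(n-2)!\,x_{s_2}}\sum_{q=0}^n\mathsf a_{n-q}[f_2](L)\,\mathsf a_q[Y_p]. \tag{24}$$

By Corollary 4, the additive integral in Theorem C is obtained from the right side of (24) by replacing $\mathsf a_q[Y_p]$ with

$$\psi_q=\sum_p\mathsf a_i[\pi_s(f_1Y_p)]*\mathsf a_q[Y_p].$$

The map $f_1\mapsto\psi_q$ is equivariant. By (F2),

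$$\psi_q=c_q\,\mathsf a_{i+q}[f_1] \tag{25}$$

for some constant $c_q$, and $\psi_q=0$ if $i+q>n$. The terms with $q=0$ and $s_2>0$, or with $i+q=n$ and $s_1>0$, vanish on both sides of the theorem. In all other cases, convolve (25) with $\mathsf a_{n-i-q}[h]$ for $h\in\mathcal H_{s_1}$. Equations (22) and (23) give

$$-c_q\,(n-2)!\,x_{s_1}\int f_1h=\frac{(n-3)!}4H\sum_p\int\pi_s(f_1Y_p)\,Y_p\,h.$$

Let $G_t$ be the Gegenbauer polynomial of degree $t$ and parameter $\lambda$, normalized by $G_t(1)=1$. The addition theorem and the Funk–Hecke theorem evaluate the last sum as

$$\frac{D\,\ell'}{\omega_n}\int f_1h,\qquad\ell'=\frac{\dim\mathcal H_s}{\omega_n}\int_{S^{n-1}}(G_sG_{s_1}G_{s_2})(y_1)\,dy.$$

Thus $\ell'$ is the coefficient of $G_s$ in $G_{s_1}G_{s_2}$. Dougall's linearization formula [AAR, §6.8] states that this coefficient is the number $\ell$ in Theorem C. Substituting $c_q$ into (24) proves the additive formula.

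For the intersectional formula, the definitions give

$$\mathsf a_{n-q}[f_2](L)\,\mathsf a_q[Y_p]=\mathsf k_q[f_2](L)\,\mathsf k_{n-q}[Y_p].$$

So (24) also holds with $\mathsf k$ in place of $\mathsf a$. Replacing $L$ by $-L$ introduces the factor $(-1)^{s_2}$. By (20), the Fourier transform of (25) is

$$\sum_p\mathsf k_i[\pi_s(f_1Y_p)]\cdot\mathsf k_q[Y_p]=\mathbf i^{\,s_1-s-s_2}c_q\,\mathsf k_{i+q}[f_1].$$

The total sign is $(-1)^{s_2}\mathbf i^{\,s_1-s-s_2}=(-1)^a$, and Corollary 4 gives the result.

It remains to treat the other triples. If $s=1$, or if $s$ is not of the form $s_1+s_2-2a$ with $0\le a\le\min(s_1,s_2)$, the integrands vanish. If $s_1=1$ or $s_2=1$, the integrals vanish because $\mathcal H_1$ does not occur in (F2). ∎
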